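# Robust Topological Art: A PCP Theorem for Homotopy Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a simple polygon $P$, let $V(P,m)$ be the space of sets of at most $m$ guards that see all of $P$. When $m$ is the optimum $k$, this space is known to take the homotopy type of any non-empty compact semi-algebraic set. We show that this topology can be made to survive a constant fraction of additional guards. There is an absolute $\varepsilon>0$ such that every such set is realized, up to homotopy, by a space $V(P,k)$ that is a homotopy retract of $V(P,(1+\varepsilon)k)$. With $2k$ guards nothing survives.

The result follows from a topological PCP theorem. Every CNF formula can be turned in polynomial time into a 3-CNF formula with a homotopy equivalent solution space, which is moreover a homotopy retract of the space of assignments satisfying a $1-\varepsilon$ fraction of the clauses. This contains both the PCP theorem and its analogue for reconfiguration.

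## 1 Introduction

Universality theorems say that the exact solutions of a problem can form an arbitrarily complicated space. This paper asks how much of that space remains once approximate solutions are admitted. We show that its entire homotopy type can remain, with a margin that does not depend on the space.

Precise definitions are collected in Section 2.

**Homotopy-Universality.** Mnëv [12] proved that realization spaces of order types have arbitrary homotopy types. Bertschinger, El Maalouly, Miltzow, Schnider and Weber [4] proved the same for optimal guard placements in simple polygons. Stade and Tucker-Foltz [17] improved this from homotopy equivalence to homeomorphism. Schnider and Weber [14] carried the idea over to Boolean constraint satisfaction, and showed in particular that 3-SAT is homotopy-universal.

These theorems concern exact solutions, and the topology can be fragile. In the gallery of [4], one more guard suffices to make all satisfier variables true, which releases the variable guards altogether.

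**Link to PCPs.** Hardness reductions can often be refined into universality theorems, as discussed in [4, 14]. It is natural to ask whether the reductions behind hardness of approximation can be refined in this way too.

Two levels of the answer are known. The PCP theorem [2] protects *emptiness*: if there is no solution, then after the reduction there is no approximate solution. (Stade [16] recently proved a PCP theorem over the reals.) The PCP theorem for reconfiguration, due to Hirahara and Ohsaka [9] and to Karthik and Manurangsi [11], protects *connected components*: solutions in different components cannot be joined even through approximate solutions. We are not aware of a corresponding theorem for loops or for holes of higher dimension.

**Results.** We protect the whole homotopy type. Write $\mathrm{Sol}(\varphi)$ for the solution complex of a formula $\varphi$, and $\mathrm{Sol}_\delta(\varphi)$ for the complex in which a $\delta$ fraction of the clauses may fail.

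**Theorem 1.1 (Topological PCP Theorem).** *There are constants $\varepsilon>0$ and $B$ and a polynomial-time algorithm that turns any CNF formula $\varphi$ into a CNF formula $\psi$ with the following properties. Every clause of $\psi$ has three literals on distinct variables, and every variable occurs in at most $B$ clauses. There is a continuous map*
$$\mathrm{Sol}_\varepsilon(\psi)\longrightarrow \mathrm{Sol}(\varphi)$$
*whose restriction to $\mathrm{Sol}(\psi)$ is a homotopy equivalence.*

If $\mathrm{Sol}(\varphi)$ is empty then so is $\mathrm{Sol}_\varepsilon(\psi)$, which is the PCP theorem. On connected components we recover the theorem of [9, 11]. In general, the inclusion $\mathrm{Sol}(\psi)\subseteq\mathrm{Sol}_\varepsilon(\psi)$ is injective on all homotopy and homology groups. The proof, given in Section 3, uses PCPs of proximity as a black box.

In Section 4 we transfer the theorem to art galleries.

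**Theorem 1.2 (Robust Homotopy-Universality).** *There is a constant $\varepsilon>0$ with the following property. For every non-empty compact semi-algebraic set $S$ there are a simple polygon $P$, with optimal guard number $k$, and a continuous map*
$$V(P,(1+\varepsilon)k)\longrightarrow S$$
*whose restriction to $V(P,k)$ is a homotopy equivalence. If $S=\mathrm{Sol}(\varphi)$, then $P$ and $k$ can be computed from $\varphi$ in polynomial time. All of this also holds when only the vertices of $P$ have to be guarded.*

Only the value of the constant can be improved.

**Proposition 1.3.** *For every simple polygon with optimal guard number $k$, the inclusion $V(P,k)\subseteq V(P,2k)$ is null-homotopic.*

Theorem 1.2 has two algorithmic consequences.

**Corollary 1.4.** *Let $\varepsilon$ be as in Theorem 1.2, and let a simple polygon $P$ be given with its optimal guard number $k$.*

1. *Given two optimal placements, it is PSPACE-hard to distinguish whether they are connected in $V(P,k)$ or not even connected in $V(P,(1+\varepsilon)k)$.*
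2. *No algorithm distinguishes whether $V(P,k)$ is simply connected or contains a loop that cannot be contracted in $V(P,(1+\varepsilon)k)$.*

**Proof Ideas.** We represent a point of $\mathrm{Sol}(\varphi)\subseteq[0,1]^n$ by its roundings at many thresholds. Each rounding is stored in a block as a codeword, and each pair of blocks is checked by a PCP of proximity. A codeword cannot change continuously, so a block is switched off while a coordinate crosses its threshold. Switching off an encoded block while it is rewritten is an idea of [9, 11].

Along a path, one block at a time suffices. Here up to $n$ blocks must be off simultaneously. So we need clauses of constant width that allow *any* $n$ blocks to be off, robustly forbid that a constant fraction is off, and add no topology of their own. We place the blocks on an expander and demand an orientation of small out-degree on the edges between switched-off blocks. Large sets span too many edges to have one. On small sets, the orientations can be contracted by peeling off vertices of low degree.

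## 2 Preliminaries

**Formulas.** A CNF formula is a list of clauses, with repetitions allowed. We assign values $z_j\in[0,1]$ to its variables. The literal $x_j$ is *true* if $z_j=1$, and $\neg x_j$ is true if $z_j=0$. A clause is *satisfied* if it has a true literal. The set $\mathrm{Sol}_\delta(\varphi)$ consists of the points that leave at most a $\delta$ fraction of the clauses unsatisfied, and $\mathrm{Sol}(\varphi)=\mathrm{Sol}_0(\varphi)$. These sets are unions of hypercube faces.

A *rounding* of $z$ is a Boolean point that agrees with $z$ wherever $z$ is $0$ or $1$. It satisfies every clause that $z$ satisfies.

For a formula $\psi$ as in Theorem 1.1, a random rounding violates each unsatisfied clause with probability at least $1/8$. Hence $\mathrm{Sol}(\psi)$ is the cubical complex induced by the satisfying assignments, as in [14]. Likewise $\mathrm{Sol}_\varepsilon(\psi)$ contains the complex induced by the assignments violating at most an $\varepsilon/8$ fraction of the clauses.

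**Solution Space.** For a simple polygon $P$ and a real number $m$, let $V(P,m)$ be the family of guard sets of $P$ with at most $m$ points, with the Hausdorff metric. Guards may thus split and merge.

**Topology Terms.** A subspace $A\subseteq A'$ is a *homotopy retract* if its inclusion has a left inverse up to homotopy. This holds whenever some map defined on $A'$ restricts to a homotopy equivalence on $A$. As in [4], we use Smale's mapping theorem, combined with Whitehead's theorem and applied to each component.

**Lemma 2.1 ([15]).** *A surjective piecewise linear map between compact polyhedra with contractible fibers is a homotopy equivalence.*

**Expanders.** For vertex sets $S,S'$, let $e(S,S')$ count the edges from $S$ to $S'$, with each edge taken in both directions. Alon's construction [1, Theorem 1.3] and the expander mixing lemma give the following.

**Lemma 2.2.** *For every $\gamma>0$ there are $d$ and $N_0$ such that, for all $N\ge N_0$, one can compute in polynomial time a $d$-regular graph on $N$ vertices with*
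$$\bigl|e(S,S')-d|S||S'|/N\bigr|\le\gamma d\sqrt{|S||S'|}\qquad\text{for all }S,S'.$$

**Codes and PCPs of Proximity.** We fix an efficiently computable linear code $\mathrm{Enc}\colon\{0,1\}^n\to\{0,1\}^L$ of minimum distance at least $L/4$, with $20\le L\le\mathrm{poly}(n)$. A Reed–Solomon code concatenated with the Hadamard code will do. By Tietze's theorem there is a continuous map $\mathrm{Dec}\colon[0,1]^L\to[0,1]^n$ with
$$\mathrm{Dec}(w)=a\quad\text{whenever}\quad\|w-\mathrm{Enc}(a)\|_1\le L/20.$$

The next lemma is the PCP of proximity of [3, 6], with the proof made unique. The short derivation is in Appendix A.

**Lemma 2.3.** *There are a constant $\rho>0$ and a polynomial-time algorithm that turns a circuit $K$ with $t$ inputs into a CNF formula $\theta(u,\pi)$ of constant width such that:*

- *(a) If $K$ accepts $u$, then exactly one Boolean $\pi$ satisfies $\theta(u,\pi)$, and it is computable in polynomial time. Otherwise none does.*
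- *(b) If a Boolean pair $(u,\pi)$ violates less than a $\rho$ fraction of the clauses, then $u$ is within Hamming distance $t/40$ of an accepted input.*

## 3 Robust Realization of Unions of Hypercube Faces

This section proves Theorem 1.1. Let $\varphi$ have $n$ variables and put $X=\mathrm{Sol}(\varphi)$. We build a formula $\psi_1$ of constant width and a map $\Phi$. We show that $\Phi$ sends approximate solutions into $X$ (Lemma 3.2) and is a homotopy equivalence on exact solutions (Lemma 3.3). Then we reduce the width and the number of occurrences.

Fix $\gamma=10^{-4}$, take $d$ and $N_0$ from Lemma 2.2, and put $r=\lfloor2\gamma d\rfloor$. Let $T$ be the least multiple of $10$ that is at least $\max(N_0,n/\gamma)$, and let $H$ be the expander on $\{1,\dots,T\}$.

**Thresholds.** For $1\le i\le T$ put $t_i=i/(T+1)$. For $a\in\{0,1\}^n$ define the box
$$B_i(a)=\{x\in[0,1]^n:\ x_j\ge t_i\text{ if }a_j=1,\quad x_j\le t_i\text{ if }a_j=0\}.$$
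Write $a\succeq b$ if $a\ge b$ coordinatewise and every clause of $\varphi$ has a literal that is true in both $a$ and $b$.

**Lemma 3.1.**

- *(a) If $i<i'$ and $X\cap B_i(a)\cap B_{i'}(b)\ne\emptyset$, then $a\succeq b$.*
- *(b) Let $J$ be a set of at least two indices, and suppose $a^i\succeq a^{i'}$ for all $i<i'$ in $J$. Then $X\cap\bigcap_{i\in J}B_i(a^i)$ is non-empty and contractible.*

*Proof.* (a) Let $x$ be a point of the intersection. If $b_j=1$ then $x_j\ge t_{i'}>t_i$, so $a_j=1$. If $x_j\in\{0,1\}$ then $a_j=b_j=x_j$. Hence every literal true at $x$ is true in $a$ and $b$.

(b) Since $a^i_j$ is non-increasing in $i$, the boxes intersect in a product of non-empty intervals $I_j$. The interval $I_j$ contains $1$ exactly if all $a^i_j$ are $1$, and contains $0$ exactly if all are $0$. Let $x^*_j$ be $1$ or $0$ in these cases, and the midpoint of $I_j$ otherwise.

Every clause has a literal that is true in the first and the last $a^i$. By monotonicity it is true in all of them, so $x^*\in X$. A literal that is true at some point of $\prod_j I_j$ is also true at $x^*$. Thus $X\cap\prod_jI_j$ is star-shaped with center $x^*$. ∎

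**The Formula.** Apply Lemma 2.3 to a circuit that accepts exactly the pairs $(\mathrm{Enc}(a),\mathrm{Enc}(b))$ with $a\succeq b$. This gives a formula $\theta(w,w',\pi)$. No two Boolean solutions of $\theta$ are adjacent in the hypercube, so $\mathrm{Sol}(\theta)$ consists of Boolean points only.

The formula $\psi_1$ has these variables:

- for each *block* $i\in\{1,\dots,T\}$, a flag $f_i$ and a word $w_i$ of length $L$;
- for each pair $i<i'$, a proof $\pi_{ii'}$;
- for each edge $e=\{i,i'\}$ of $H$, one variable, whose two literals we call $o_{e,i}$ and $o_{e,i'}$.

For each $i<i'$ and each clause $C$ of $\theta(w_i,w_{i'},\pi_{ii'})$ there is a *pair clause*
$$f_i\lor f_{i'}\lor C.$$
For each $i$ and each set $F$ of $r+1$ edges at $i$ there is a *budget clause*
$$\neg f_i\ \lor\bigvee_{e=\{i,i'\}\in F}\bigl(\neg f_{i'}\lor o_{e,i'}\bigr).$$
We repeat each of the two lists so that it makes up half of $\psi_1$. The formula has constant width and is computable in polynomial time.

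Call block $i$ *active* if $f_i<1$ and *marked* if $f_i>0$. An edge $e$ is *charged to* $i$ if $o_{e,i}$ is true. An edge $\{i,i'\}$ between marked blocks *burdens* $i$ unless it is charged to $i'$. Every edge between marked blocks burdens at least one of its ends. The budget clauses at $i$ say exactly that at most $r$ edges burden $i$.

**Decoding.** Let $\mathrm{clamp}(s)=\min(1,\max(0,s))$. On all assignments $z$ of $\psi_1$ define a continuous map by
$$\Phi(z)_j=\mathrm{clamp}\Bigl(\frac3T\sum_{i=1}^T\mathrm{Dec}(w_i)_j-1\Bigr).$$
A literal of $\varphi$ that is true in at least $2T/3$ of the points $\mathrm{Dec}(w_i)$ is true in $\Phi(z)$. Define the absolute constant
$$\varepsilon_1=\min\Bigl(\frac{\rho}{400},\ \frac{10^{-6}}{2\binom d{r+1}}\Bigr).$$

**Lemma 3.2.** *If $z\in\mathrm{Sol}_{\varepsilon_1}(\psi_1)$, then fewer than $T/400$ blocks are marked, and $\Phi(z)\in X$.*

*Proof.* At most a $2\varepsilon_1$ fraction of each list is unsatisfied. So at most $10^{-6}T$ blocks are burdened by more than $r$ edges. Let $S$ be the set of marked blocks and $\sigma=|S|/T$. Then $S$ spans at most $r|S|+10^{-6}dT$ edges, and Lemma 2.2 gives
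$$d\sigma^2T-\gamma d\sigma T\le e(S,S)\le4\gamma d\sigma T+2\cdot10^{-6}dT.$$
Hence $\sigma(\sigma-5\gamma)\le2\cdot10^{-6}$, which forces $\sigma<1/400$.

Call a pair $i<i'$ *bad* if it contains a marked block or if at least a $\rho$ fraction of its pair clauses is unsatisfied. Otherwise call it *good*. The number of bad pairs is less than
$$\frac{T^2}{400}+\frac{2\varepsilon_1}{\rho}\cdot\frac{T^2}2\le\frac{T^2}{200}.$$

Consider a good pair. By Lemma 2.3(b), every rounding of $(w_i,w_{i'})$ is within distance $L/20$ of an accepted input. Accepted inputs are at least $L/4>L/10+1$ apart, and the roundings are connected by single bit flips. So the accepted input is the same for all roundings. Since $(w_i,w_{i'})$ is a convex combination of its roundings, it is also within $\ell_1$-distance $L/20$ of that input. Thus $\mathrm{Dec}(w_i)$ and $\mathrm{Dec}(w_{i'})$ are Boolean, and
$$\mathrm{Dec}(w_i)\succeq\mathrm{Dec}(w_{i'}).\tag{1}$$

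Now choose $i$ in the first tenth and $i'$ in the last tenth of the blocks, uniformly at random. The pair $(i,i')$ is bad with probability less than $1/2$. Among the $0.8T$ middle blocks $h$, the expected number for which $(i,h)$ or $(h,i')$ is bad is less than $T/20$. By Markov's inequality there is a good pair $(i,i')$ such that both $(i,h)$ and $(h,i')$ are good for at least $0.7T$ middle blocks $h$.

By (1), each clause of $\varphi$ has a literal that is true in $\mathrm{Dec}(w_i)$ and $\mathrm{Dec}(w_{i'})$. For the blocks $h$ just found we have $\mathrm{Dec}(w_i)\ge\mathrm{Dec}(w_h)\ge\mathrm{Dec}(w_{i'})$, so the literal is true in $\mathrm{Dec}(w_h)$. As $0.7>2/3$, it is true in $\Phi(z)$. ∎

**Projection and Homotopy Equivalence.** Put $Z=\mathrm{Sol}(\psi_1)$.

**Lemma 3.3.** *The restriction $\Phi\colon Z\to X$ is a homotopy equivalence.*

*Proof.* Let $\Gamma$ be the set of pairs $(z,x)\in Z\times X$ such that, for every block $i$,
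$$f_i=1,\qquad\text{or}\qquad w_i=\mathrm{Enc}(a)\text{ and }x\in B_i(a)\text{ for some }a.$$
It is a finite union of closed boxes. We show that both projections $p\colon\Gamma\to Z$ and $q\colon\Gamma\to X$ have non-empty contractible fibers.

*Fibers of $p$.* Let $z\in Z$. By Lemma 3.2, the set $J$ of active blocks has more than $2T/3$ elements. The pair clauses give $w_i=\mathrm{Enc}(a^i)$ for $i\in J$, with $a^i\succeq a^{i'}$ for $i<i'$. The fiber is the set in Lemma 3.1(b).

*Fibers of $q$.* Fix $x\in X$. Let $I$ be the set of blocks $i$ such that $t_i$ is a coordinate of $x$, so $|I|\le n$. For $i\notin I$ there is a unique $b^i$ with $x\in B_i(b^i)$.

Every $S\subseteq I$ has $|S|\le\gamma T$, and so $e(S,S)\le2\gamma d|S|$. By repeatedly removing a vertex of minimum degree, we can order $I$ so that each block has at most $r$ edges to later blocks of $I$.

Let $\Pi$ be a continuous map from $[0,1]^{2L}$ to the cube of proofs that sends each accepted input to its unique proof. Define $z^*$ as follows:

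- $f_i=1$ for $i\in I$;
- $w_i=\mathrm{Enc}(b^i)$ for $i\notin I$;
- $\pi_{ii'}=\Pi(w_i,w_{i'})$ for $i,i'\notin I$;
- each edge inside $I$ is charged to its earlier end;
- all other variables are $0$.

By Lemma 3.1(a), $z^*$ lies in the fiber. We contract the fiber to $z^*$ in five stages, always moving variables linearly.

1. *Repair the unused data.* Let $\tilde w_i=\mathrm{Enc}(b^i)$ for $i\notin I$ and $\tilde w_i=w_i$ for $i\in I$. Move each $w_i$ to $\tilde w_i$ and each $\pi_{ii'}$ to $\Pi(\tilde w_i,\tilde w_{i'})$. Words of active blocks and proofs between two active blocks already have these values. Hence we stay in the fiber.

2. *Lower the flags outside $I$ to $0$.* Throughout this stage, each active block $i$ holds a word $\mathrm{Enc}(a)$ with $x\in B_i(a)$. By Lemma 3.1(a) and stage 1, the pair clauses hold. No block becomes marked, so the budget clauses hold too.

3. *Orient the edges.* Only blocks of $I$ can now be marked. Go through $I$ in order. At block $i$, move the variables of its edges to later blocks until these edges are charged to $i$. Its edges to earlier blocks are already charged to those blocks, so at most $r$ edges burden $i$ at any time. A later block gains no burden, because an edge that was already charged to $i$ does not move.

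4. *Raise the flags in $I$ to $1$.* Each block of $I$ can be burdened only by its at most $r$ edges to later blocks. No block becomes active, so the other conditions persist.

5. *Clear the rest.* The words of $I$, the proofs involving $I$, and the variables of edges not inside $I$ are now unconstrained. Move them to $0$.

Each stage is continuous in the starting point, and the end point is $z^*$.

By Lemma 2.1, $p$ and $q$ are homotopy equivalences. Let $(z,x)\in\Gamma$. A literal true at $x$ is true in $\mathrm{Dec}(w_i)$ for every active $i$, and hence in $\Phi(z)$. So the segment from $x$ to $\Phi(z)$ lies in $X$, and $\Phi\circ p$ is homotopic to $q$. Therefore $\Phi|_Z$ is a homotopy equivalence. ∎

**Rewriting Clauses.** Replace a clause $C\lor C'$ by $(C\lor y)$ and $(C'\lor\neg y)$, with a new variable $y$. Over a solution of the old formula, the possible values of $y$ form a point or an interval. By Lemma 2.1, forgetting $y$ is a homotopy equivalence of solution spaces (compare [14]). If the old clause is unsatisfied, then so is one of the new clauses. Applying this rule once to any set of clauses therefore costs at most a factor $2$ in the gap.

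A constant number of such rounds reduces the width of $\psi_1$ to at most three. With $C=C'$, the same rule lengthens a short clause.

**Bounding Occurrences.** The usual method ties copies of a variable together by equalities. This would prevent them from moving. Ohsaka [13] overcame this problem for reconfiguration using the expander mixing lemma, and we use that lemma in the same spirit.

**Lemma 3.4.** *For every $\delta>0$ there are $\delta'>0$ and $B'$ with the following property. From a formula $\chi$ of width at most three, one can compute in polynomial time a formula $\chi'$ of width at most three, with no repeated variable in a clause and at most $B'$ occurrences per variable. There is a continuous map $g\colon\mathrm{Sol}_{\delta'}(\chi')\to\mathrm{Sol}_\delta(\chi)$ that restricts to a homotopy equivalence $\mathrm{Sol}(\chi')\to\mathrm{Sol}(\chi)$.*

*Proof.* Let $\chi$ have $M$ clauses. We may assume that every variable occurs, since an unused variable only contributes a factor $[0,1]$. In this proof we apply Lemma 2.2 with $\gamma=\delta/24$.

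For a variable $x$ with $N$ occurrences, introduce variables $p_1,\dots,p_N$ and $q_1,\dots,q_N$. Replace the $s$-th occurrence by the literal $p_s$ if it is positive, and by the literal $q_s$ if it is negative. Add the chain clauses
$$\neg p_s\lor p_{s+1},\qquad\neg q_s\lor q_{s+1}\qquad(s<N),\qquad\qquad\neg p_N\lor\neg q_N.$$
Also add $\neg p_s\lor\neg q_t$ for each edge $(s,t)$ of the expander on $N$ vertices, in both directions. If $N<N_0$, add it for all pairs $(s,t)$ instead. The new formula has $O(M)$ clauses and boundedly many occurrences per variable. Define
$$g(z)_x=\mathrm{clamp}\Bigl(\tfrac12\bigl(1+\textstyle\sum_sp_s-\sum_sq_s\bigr)\Bigr).$$

*Approximate solutions.* Suppose that $z$ leaves $v$ clauses unsatisfied. For a variable $x$, let $S=\{s:p_s>0\}$, $S'=\{s:q_s>0\}$ and $\mu=\min(|S|,|S'|)$. Call an occurrence of $x$ *lost* if its replacement is true in $z$ but the original literal is not true in $g(z)$.

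If $g(z)_x<1$, then $\sum_sp_s<1+|S'|$, so at most $\mu$ of the $p_s$ equal $1$. By symmetry, at most $2\mu$ occurrences of $x$ are lost.

Every added clause $\neg p_s\lor\neg q_t$ with $s\in S$ and $t\in S'$ is unsatisfied. If $N<N_0$, there are at least $\mu$ of them. If $N\ge N_0$ and $\mu\ge2\gamma N$, then Lemma 2.2, applied to subsets of size $\mu$, gives at least $\gamma d\mu$ of them. Summing over the variables, at most $12\gamma M+O(v)$ occurrences are lost.

Hence $g(z)$ leaves at most $\delta M/2+O(v)$ clauses unsatisfied. This is at most $\delta M$ if $\delta'$ is small enough.

*Exact solutions.* The chain clauses say that one of the vectors $(p_s)$, $(q_s)$ is zero and the other has the form $(0,\dots,0,\tau,1,\dots,1)$ with $\tau\in[0,1]$. The other added clauses then hold automatically. So the copies of $x$ range over an interval, parametrized by
$$u_x=\tfrac1N\textstyle\sum_s(p_s-q_s)\in[-1,1].$$
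No occurrence is lost, so $g$ maps solutions to solutions.

Define $h\colon\mathrm{Sol}(\chi)\to\mathrm{Sol}(\chi')$ by $u_x=2z_x-1$. The map $g\circ h$ fixes all coordinates equal to $0$ or $1$. The map $h\circ g$ keeps the sign of each $u_x$ and does not decrease $|u_x|$. In both cases the straight-line homotopy from the identity keeps every true occurrence true. ∎

*Proof of Theorem 1.1.* Reduce the width of $\psi_1$, apply Lemma 3.4, and lengthen the short clauses to three literals. Compose the resulting maps with $\Phi$, and use Lemmas 3.2 and 3.3. ∎

## 4 Robust Galleries

We now prove Theorem 1.2. A compact semi-algebraic set is homeomorphic to $\mathrm{Sol}(\varphi)$ for some CNF formula $\varphi$ [4, 14]. Let $\psi$ be the formula given by Theorem 1.1, and let $M$ be its number of clauses. Its variables and clauses are called *nodes*. We may assume that every variable occurs, so the number $k$ of nodes is at most $4M$.

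Our polygon is a square with thin spikes, as in the APX-hardness proof of Brodén, Hammar and Nilsson [5].

### 4.1 The Polygon

**Lines.** Give each node $v$ an integer *center* $c_v$. Through each center draw three *pin lines*, of slopes $0$, $1$ and $-1$. For each occurrence of a variable $x$ in a clause $C$, draw the *wire line* through $c_x$ and $c_C$.

We choose distinct centers so that each line contains only the centers that define it, and no other point lies on three lines (Appendix B). In particular, no wire line is horizontal.

Let $Q$ be a square with all crossings in its interior and no line through a corner. Let $Q^+$ be a larger concentric square. Choose disjoint closed squares $D_v\subseteq Q$ centered at the points $c_v$, each meeting only the lines through its center. Thicken the lines to *tubes* so thin that:

- $D_v$ meets only the tubes of lines through $c_v$;
- a point of $Q$ outside all $D_v$ lies in at most two tubes;
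- a point of $Q^+\setminus\operatorname{int}Q$ lies in at most one tube, and a corner of $Q$ lies in none.

**Beams.** In each tube we will choose a line, its *axis*, and attach a triangular spike to the outside of $Q$. The apex lies on the axis, within $Q^+$. The base is a short interval around the point where the axis leaves $Q$. The polygon $P$ is the union of $Q$ and the spikes.

The *beam* of a spike is the set of points that see its apex. We take the base so short that the beam lies in the tube. The beam is then a triangle that contains the spike and ends where the tube leaves $Q$ on the other side. The spikes are disjoint, so $P$ is simple. According to their lines, beams are called *pins* and *wires*. We choose them in three steps.

1. The axis of every pin is its pin line. Fix all pins except the horizontal pins of the variables.

2. For a small $\lambda>0$, let $x^\pm=c_x\pm(\lambda,0)$ be the points of the literals $x$ and $\neg x$. For a clause $C$, the axes of its three wires join the points of its literals to $c_C$, $c_C$ and $c_C+(\lambda,0)$, respectively. These axes bound a non-degenerate triangle that shrinks to $c_C$ as $\lambda\to0$. Choose $\lambda$ so small that:
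   - within $Q^+$, the axes run in the interiors of their tubes;
   - the triangle of $C$ lies in $D_C$ and in the pins of $C$;
   - the disk of radius $2\lambda$ around $c_x$ lies in $D_x$ and in the two fixed pins of $x$.

3. Make the remaining beams so thin that the three wires of a clause have no common point, and each wire of a variable $x$ meets the horizontal pin of $x$ only within distance $\lambda/2$ of its literal point.

Each requirement involves a constant number of lines with coefficients of $O(\log k)$ bits. All scales can therefore be taken inverse polynomial, and $P$ can be computed in polynomial time with rational vertices.

A set that sees all vertices meets every beam. Conversely, suppose that a set of at most $2k$ points meets every beam. It sees every spike, since beams are convex. There are at least $3k$ beams and a point outside $Q$ lies in only one, so some guard lies in $Q$ and sees all of $Q$. For at most $2k$ guards, guarding $P$, guarding its vertices, and meeting all beams are thus equivalent.

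Let $R_v$ be the intersection of $D_v$ with the three pins of $v$. It is a convex polygon. For a variable it contains $x^+$ and $x^-$, and for a clause it contains the triangle.

### 4.2 Additional Guards

Let $A_x^+$ consist of $x^+$ and the points of $R_x$ that lie in a wire of a positive occurrence of $x$. Define $A_x^-$ likewise. These two sets are at distance at least $\lambda/2$ from each other and from the complement of $D_x$. For a guard set $G$ put
$$z_x(G)=\frac12+\frac{\min(\operatorname{dist}(G,A_x^-),\lambda/2)-\min(\operatorname{dist}(G,A_x^+),\lambda/2)}{\lambda}\in[0,1],$$
where $\operatorname{dist}$ is the smallest distance between two sets. This function is continuous in the Hausdorff metric. Moreover:

> $(*)$ If $D_x$ contains exactly one guard, and this guard lies in $R_x$ and in a wire, then the literal of that wire is true in $z(G)$.

**Lemma 4.1.** *Every guard set has at least $k$ points. A guard set with $k$ points has one guard in each $R_v$. If a guard set $G$ has at most $k+s$ points, then $z(G)$ leaves at most $15Bs$ clauses of $\psi$ unsatisfied.*

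*Proof.* Call a guard *stray* if it lies in no square $D_v$. Suppose that $a$ squares are empty, $b$ guards are stray, and the non-empty squares together hold $u$ guards beyond one each. Then $|G|=k-a+b+u$.

The three pins of an empty square must be met by stray guards, and a stray guard lies in at most two beams. Hence $3a\le2b$, and
$$|G|\ge k+b/3+u.$$
This gives $|G|\ge k$. For $|G|\le k+s$ it gives $b\le3s$, $u\le s$ and $a\le2s$.

Call a node *regular* if its square holds exactly one guard and none of its pins or wires contains a stray guard. The guard of a regular node $v$ lies in $R_v$. At most $a+u+4b\le15s$ nodes are irregular. For $s=0$, this proves the second claim.

Consider a regular clause whose three variables are regular. Its guard misses one of its wires. That wire must contain the guard of its variable, so the clause is satisfied by $(*)$. This covers all but at most $15Bs$ clauses. ∎

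### 4.3 Optimal Placements

**Lemma 4.2.** *The map $z\colon V(P,k)\to\mathrm{Sol}(\psi)$ is a homotopy equivalence.*

*Proof.* By Lemma 4.1, $V(P,k)$ is the compact polyhedron of all $(g_v)\in\prod_vR_v$ such that each wire contains the guard of one of its two nodes. The sets $R_v$ are disjoint, so the Hausdorff topology is the product topology.

Let $Y\subseteq\prod_xR_x$ be the set of placements of the variable guards in which every clause has a wire that contains a variable guard. Forgetting the clause guards maps $V(P,k)$ to $Y$. Over a point of $Y$, each clause guard $g_C$ must lie in $R_C$ and in at most two prescribed wires. This is a convex set, and it contains a vertex of the triangle of $C$. By Lemma 2.1, the map $V(P,k)\to Y$ is a homotopy equivalence.

On $V(P,k)$ the value $z_x$ depends only on $g_x$, so $z$ factors through $Y$. Define $h\colon\mathrm{Sol}(\psi)\to Y$ by
$$g_x=z_xx^++(1-z_x)x^-.$$
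The map $z\circ h$ fixes all coordinates equal to $0$ or $1$. If $g_x$ lies in a wire, then $h\circ z$ sends it to the literal point of that wire. Since wires and the sets $R_x$ are convex, both compositions are homotopic to the identity along straight lines. ∎

*Proof of Theorem 1.2.* Let $\varepsilon_0$ be the constant of Theorem 1.1, and put $\varepsilon=\varepsilon_0/(60B)$. Since $k\le4M$, Lemma 4.1 shows that $z$ maps $V(P,(1+\varepsilon)k)$ into $\mathrm{Sol}_{\varepsilon_0}(\psi)$. Compose it with the map of Theorem 1.1 and apply Lemma 4.2. As $S$ is non-empty, so is $V(P,k)$, and hence $k$ is the optimum. ∎

*Proof of Corollary 1.4.* Deciding whether two satisfying assignments of a 3-CNF formula $\varphi$ are connected in $\mathrm{Sol}(\varphi)$ is PSPACE-complete [7]. For a satisfying assignment $x$, the point $z^*$ from Lemma 3.3 is computable in polynomial time, and $\Phi(z^*)=x$. The later steps have explicit lifts too. So we can compute an optimal placement that maps to $x$, and the first claim follows.

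For the second claim, apply the construction to a finite connected simplicial complex. Simple connectivity of such complexes is undecidable by the Adian–Rabin theorem. ∎

### 4.4 Twice as Many Guards

The last argument is a continuous form of the factor-two algorithm for set cover reconfiguration [10].

*Proof of Proposition 1.3.* Fix $G_0\in V(P,k)$ and $p_0\in G_0$. As $P$ is a closed disk, there is a homotopy $H_t\colon P\to P$ from the identity to the constant map $p_0$. For $G\in V(P,k)$, follow in turn the three paths
$$G\cup H_t(G),\qquad G\cup H_{1-t}(G_0),\qquad G_0\cup H_t(G)\qquad(0\le t\le1).$$
They lead from $G$ to $G\cup\{p_0\}$, then to $G\cup G_0$, and then to $G_0$. Every set on the way has at most $2k$ points, contains $G$ or $G_0$, and depends continuously on $G$ and $t$. ∎

## 5 Conclusion

The PCP theorem can be made to preserve the homotopy type of the solution space and to protect it with an absolute gap. Consequently, universality of the art gallery problem persists when a constant fraction of guards is added.

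Several questions remain. Our spaces of approximate solutions contain the prescribed homotopy type as a retract, but they may have further holes. Can $\mathrm{Sol}_\delta(\psi)$ be homotopy equivalent to $\mathrm{Sol}(\varphi)$ for all $\delta\le\varepsilon$? Our constant is also tiny. For set cover reconfiguration the threshold is the factor $2$ [8], and we do not know whether Theorem 1.2 holds for every $\varepsilon<1$. Finally, our running time is polynomial in a Boolean description of the space. It is open whether the same is possible from a description by polynomial inequalities.

## A Proof of Lemma 2.3

We use the following theorem [3, 6], in the form recorded in the preliminaries of [9]. For each fixed proximity parameter, here $1/40$, there are a constant $\alpha>0$ and a polynomial-time verifier with these properties. Given $K$, the verifier uses logarithmically many random bits and makes $q=O(1)$ non-adaptive queries to $u$ and to a proof. If $K$ accepts $u$, a proof that is always accepted can be computed in polynomial time. If $u$ is at distance more than $t/40$ from every accepted input, each proof is rejected with probability at least $\alpha$.

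Write each test of the verifier as at most $2^q$ clauses, one for each rejected pattern. If $u$ is far from every accepted input, at least an $\alpha2^{-q}$ fraction of these clauses is violated.

Next take a circuit that computes both $K(u)$ and the proof from $u$. Add a variable to $\pi$ for each gate. Add clauses saying that every gate is correct, that $K(u)=1$, and that the proof equals the computed one. This gives (a). Repeating the two lists so that each makes up half of $\theta$ gives (b), with $\rho=\alpha2^{-q-1}$. ∎

## B Choice of the Centers

We show that each forbidden coincidence lies in the zero set of a non-zero polynomial of constant degree in the coordinates of at most six centers. This is clear for two equal centers, and for a line through a center that does not define it.

Once these are excluded, two lines with a common defining center meet only there. So it remains to consider triples of lines with pairwise disjoint sets of defining centers. Three parallel pin lines have no common point. For any other such triple the concurrency determinant is not identically zero, because the three lines can be translated independently.

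There are polynomially many of these polynomials. Fix the coordinates one at a time, keeping every polynomial non-zero as a polynomial in the remaining coordinates. Each polynomial excludes a constant number of values per step. Hence integers of polynomial magnitude suffice, and they can be found in polynomial time. ∎
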